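\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of norm inflation for the Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grube's theorem on norm inflation for the scalar Zakharov system on $\R^d$, $d\ge1$. Polynomial interpolation in the amplitude of the data transfers lower bounds from the quadratic Picard term to the solution. The higher order terms therefore never have to be compared with the quadratic one. In the wave part the inflation is obtained for the density itself.
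\end{abstract}
\maketitle

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{eq:Z}
\begin{cases}
i\partial_tu+\Delta u=vu,\\
\partial_t^2v-\Delta v=\Delta|u|^2,
\end{cases}
\qquad (u,v,\partial_tv)|_{t=0}=(u_0,v_0,v_1)\in H^s\times H^l\times H^{l-1}
\end{equation}
on $\R^d$. It is the scalar form of Zakharov's model \cite{Z} of Langmuir waves, with a complex field envelope $u$ and a real ion density $v$.

\emph{Norm inflation in the wave part} at $(s,l)$ means the following. For every $\delta>0$ there are data in $H^\infty$ and a time $0<T<\delta$ such that the corresponding smooth solution exists on $[0,T]$ and
\[
\norm{u_0}_{H^s}+\norm{v_0}_{H^l}+\norm{v_1}_{H^{l-1}}<\delta,\qquad \norm{v(T)}_{H^l}>\delta^{-1}.
\]
\emph{Norm inflation in the Schr\"odinger part} is the same statement with $\norm{u(T)}_{H^s}>\delta^{-1}$ as the last inequality.

\subsection{Known local well-posedness results}
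Ginibre, Tsutsumi and Velo \cite{GTV} developed a local theory in all dimensions, which includes the uniqueness of smooth solutions. For $d\le3$, Sanwal \cite{San} obtained local well-posedness when $l>-\frac12$ and $\max\{l-1,\frac l2+\frac14\}<s<l+2$. For $d\ge4$, Candy, Herr and Nakanishi \cite{CHN} showed that a real-analytic flow exists exactly when $l\ge\frac d2-2$ and $\max\{l-1,\frac l2+\frac{d-2}4\}\le s\le l+2$, with two corner points removed.

\subsection{Known ill-posedness results}
Holmer \cite{Hol} proved norm inflation in the wave part for $d=1$. Failure of $C^2$ dependence on the data was shown in \cite{Hol,BHHT,CHN} by examining the quadratic Picard term. The closest work to ours is that of Grube \cite{Gru}, who established norm inflation in all dimensions and in most of the complement of the regions above. He follows the power series method of Bejenaru and Tao \cite{BT}, Iwabuchi and Ogawa \cite{IO} and Kishimoto \cite{Kis}. This requires the Fourier support and the Sobolev norms of every term of the series, and a proof in each case that the quadratic term dominates the sum of the higher ones.

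\subsection{New result}
Our contribution is a simpler proof of \cite[Theorem 1.1]{Gru}, which we obtain in the following form.

\begin{theorem}[Norm inflation]\label{thm}
Let $d\ge1$ and $(s,l)\in\R^2$. The system \eqref{eq:Z} has norm inflation in the wave part under each of the conditions
\begin{align}
&2s<l+\tfrac{d-2}2\quad\text{and}\quad s<l+\tfrac12,\tag{W1}\label{W1}\\
&2s<l+\tfrac12\quad\text{and}\quad s<l+\tfrac12,\tag{W2}\label{W2}\\
&s+1<l,\tag{W3}\label{W3}\\
&s<-1.\tag{W4}\label{W4}
\end{align}
It has norm inflation in the Schr\"odinger part if
\begin{equation}
s\ne0,\qquad l<s\qquad\text{and}\qquad l+2<\max\{|s|,\tfrac d2\}.\tag{S}\label{S}
\end{equation}
\end{theorem}

\begin{rem}
The wave conditions in \cite{Gru} are \eqref{W1}--\eqref{W3}, and \eqref{W4} with $l\le-1$. The three Schr\"odinger regions there are
\begin{gather*}
\{l<s-2,\ s>0\},\qquad \{l<\tfrac d2-2,\ l+\tfrac12\le s,\ -\tfrac d2\le s<\tfrac d2,\ s\ne0\},\\
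\{l+s<-2,\ l+\tfrac12\le s,\ s<-\tfrac d2\},
\end{gather*}
and each of them satisfies \eqref{S}.
\end{rem}

The main observation is this. Multiply the data by $\lambda\in[0,1]$, and let $N$ be their frequency. Suppose that the Picard iteration contracts by a factor $N^{-\varepsilon}$ in some norm that controls the Sobolev norms up to an arbitrary power of $N$. After a \emph{fixed} number of steps it is then within distance $1$ of the solution. The iterate is a polynomial in $\lambda$ of fixed degree, and such a polynomial cannot be small on $[0,1]$ if one of its coefficients is large. Hence a large quadratic term forces a large solution for some $\lambda$. This is a quantitative relative of the principle in \cite{BT} that continuity of the flow passes to each Picard term.

We may thus iterate in a convenient norm, unrelated to $s$ and $l$. We take the Wiener algebra, as in \cite{Oh}, with a shrinking exponential weight that absorbs the derivative in the wave equation. Such weights are a classical device for analytic solutions, see \cite{Nir,FT}. The frequency interactions are adapted from \cite{Gru}, where the resonant one goes back to \cite{Hol}. We use Gaussian profiles, for which the quadratic wave term has a closed form.

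\begin{rem}
The wave lower bounds in \cite{Gru} are derived for $v+i|\nabla|^{-1}\partial_tv$. At frequencies with $T|\xi|\ll1$ they need not hold for the real part $v$. We prove inflation of $v$ itself, as the definition demands. In case \eqref{W1} with $d\ge4$ this makes us follow the solution well beyond its dispersion time. This is the only purpose of Lemma \ref{lem:disp}, which uses the frequency-uniform decomposition of \cite{WZG,WH}.
\end{rem}

\subsection{Outline}
Section \ref{sec:not} sets up the iteration. Section \ref{sec:main} contains the bilinear estimates, the interpolation argument and the lower bounds for the quadratic terms. They are combined in Section \ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:not}
Throughout, $N$ is a large parameter. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $d,s,l$ and on other fixed exponents, but not on $N$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\norm f_{H^s}=\norm{\jap\xi^s\hat f}_{L^2}$, $\tilde F(\xi)=F(-\xi)$ and $e_1=(1,0,\dots,0)$. The norm
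\[
\norm F_{\cA}:=\norm F_{L^1}+N^{-1}\norm F_{L^2}
\]
satisfies $\norm{F*G}_{\cA}\le\norm F_{\cA}\norm G_{\cA}$ by Young's inequality. Apart from the inequalities of H\"older, Young and Bernstein, the only estimate we quote is the standard dispersive bound
\begin{equation}\label{eq:decay}
\norm{e^{it\Delta}f}_{L^6(\R^3)}\lesssim|t|^{-1}\norm f_{L^{6/5}(\R^3)}.
\end{equation}

\subsection{Duhamel formula and Picard iteration}
We always take $v_1=0$ and $u_0,v_0$ in the Schwartz class $\Sw$, with $v_0$ real. Put $u_L=e^{it\Delta}u_0$, $v_L=\cos(t|\nabla|)v_0$ and
\[
S(v,u)(t)=-i\int_0^te^{i(t-\tau)\Delta}(vu)(\tau)\,d\tau,\qquad
W(u,w)(t)=-\int_0^t|\nabla|\sin((t-\tau)|\nabla|)(u\bar w)(\tau)\,d\tau .
\]
With data $(\lambda u_0,\lambda v_0,0)$, $\lambda\in[0,1]$, the system \eqref{eq:Z} reads
\begin{equation}\label{eq:duh}
u=\lambda u_L+S(v,u),\qquad v=\lambda v_L+W(u,u).
\end{equation}
We solve it by the iteration
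\begin{equation}\label{eq:it}
u^0=0,\qquad v^n=\lambda v_L+W(u^n,u^n),\qquad u^{n+1}=\lambda u_L+S(v^n,u^n).
\end{equation}
The symbols involved are smooth with polynomially bounded derivatives, so all iterates belong to $C([0,T];\Sw)$. Each $v^n$ is real.

Let $X,Y$ be two norms on $C([0,T];\Sw)$, which may depend on $N$ and may take the value $\infty$. We call them \emph{admissible with constants $\Lambda,\Omega$} if
\begin{gather}
\norm{S(v,u)}_X\lesssim\Lambda\norm v_Y\norm u_X,\qquad \norm{W(u,w)}_Y\lesssim\Omega\norm u_X\norm w_X,\label{eq:bil}\\
\sup_{0\le t\le T}\norm{f(t)}_{H^k}\lesssim_k N^{k+1}\min\{\norm f_X,\norm f_Y\}\qquad\text{for all }k\ge0.\label{eq:emb}
\end{gather}

\section{Norm inflation}\label{sec:main}
Our data are built from Gaussians. For $p\in\R^d$ and $Q=\diag(q_1,\dots,q_d)$ with $q_i>0$, write $|Q|=\det Q$ and define $g_{p,Q}$ by
\[
\hat g_{p,Q}(\xi)=|Q|^{-1}e^{-|Q^{-1}(\xi-p)|^2}.
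\]
Then
\begin{equation}\label{eq:data}
\norm{g_{p,Q}}_{H^s}=|Q|^{-1/2}\Big(\int\jap{p+Q\eta}^{2s}e^{-2|\eta|^2}d\eta\Big)^{1/2}\lesssim|Q|^{-1/2}R^s
\end{equation}
in the following two situations.
\begin{itemize}
\item $s\ge0$, $R\ge1$ and $|p|,q_i\lesssim R$. Here $\jap{p+Q\eta}\lesssim R\jap\eta$.
\item $s\in\R$, $|p|\simeq R=N$ and $q_i\le N^\alpha$ for a fixed $\alpha<1$. Here we also have $|p+Q\eta|\simeq N$ outside a set $\{|\eta|\gtrsim N^{1-\alpha}\}$, whose contribution decays faster than any power of $N$.
\end{itemize}

\begin{lemma}[Wiener norms]\label{lem:wiener}
Let $0<T\le1$, $1\le M\le N$ and $|\xi_0|\le N$. There are admissible norms with
\[
\Lambda=T,\qquad\Omega=\min\{MT,(MT)^2\}
\]
such that, whenever $q_i\le M$ and $|Q|\ge N^{-1}$,
\[
\norm{e^{it\Delta}g_{p,Q}}_X\lesssim1\ \text{ if }|p-\xi_0|\le M,\qquad
\norm{\cos(t|\nabla|)g_{p,Q}}_Y\lesssim1\ \text{ if }|p|\le M.
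\]
\end{lemma}

\begin{proof}
Let $\sigma(t)=2-t/T$ and define $\norm u_X=\norm{F_u}_{\cA}$, $\norm v_Y=\norm{G_v}_{\cA}$, where
\[
F_u(\xi)=\sup_{0\le t\le T}e^{\sigma(t)|\xi-\xi_0|/M}|\hat u(t,\xi)|,\qquad
G_v(\xi)=\sup_{0\le t\le T}e^{\sigma(t)|\xi|/M}|\hat v(t,\xi)|.
\]
The bounds for Gaussians follow by substituting $\xi=p+Q\eta$, and \eqref{eq:emb} holds because $\sigma\ge1$. The triangle inequality in the exponents gives
\[
|\widehat{vu}(\tau,\xi)|\le e^{-\sigma(\tau)|\xi-\xi_0|/M}(G_v*F_u)(\xi),\qquad
|\widehat{u\bar w}(\tau,\xi)|\le e^{-\sigma(\tau)|\xi|/M}(F_u*\tilde F_w)(\xi).
\]
As $\sigma$ decreases, $F_{S(v,u)}\le T\,G_v*F_u$. Moreover $G_{W(u,w)}\le\Omega\,F_u*\tilde F_w$, because
\[
\int_0^t|\xi|\,|\sin((t-\tau)|\xi|)|\,e^{-(t-\tau)|\xi|/(MT)}d\tau\le\int_0^\infty\min\{1,r\}e^{-r/(MT)}dr\le\Omega .
\]
Taking $\cA$-norms yields \eqref{eq:bil}.
\end{proof}

The next lemma repeats this argument with dispersion taken into account in three of the variables. It is needed only for \eqref{W1} with $d\ge4$.

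\begin{lemma}[Dispersive norms]\label{lem:disp}
Let $d\ge4$ and $T=N^{-1}$. There are admissible norms with
\[
\Lambda=N^{-2}\log(1+N),\qquad\Omega=N\Lambda
\]
such that $\norm{e^{it\Delta}g_{0,Q}}_X\lesssim1$ for $Q=\diag(N,N,N,K,\dots,K)$ and $1\le K\le N$.
\end{lemma}

\begin{proof}
Write $x=(y,z)\in\R^3\times\R^{d-3}$. Fix a real even $\chi\in C_c^\infty((-1,1)^3)$ with $\sum_{j\in\Z^3}\chi(\cdot-j)=1$, and let $P_j=\chi(-i\nabla_y/N-j)$. For $\zeta=(Nj,\omega)\in\Gamma:=N\Z^3\times\R^{d-3}$ put
\[
[f]_r(\zeta)=\norm{P_j\cF_zf(\cdot,\omega)}_{L^r(\R^3,\,N^3dy)},
\]
where $\cF_z$ is the Fourier transform in $z$. Convolutions and $\cA$-norms now refer to $\Gamma$, with counting measure times Lebesgue measure. We have $[\bar f]_r(\zeta)=[f]_r(-\zeta)$, and Bernstein's inequality gives $[f]_{r_2}\lesssim[f]_{r_1}$ for $r_1\le r_2$. Let $h(t)=(1+N^2t)^{-1}$, and let $JF(\zeta)$ be the sum of $F(\zeta+(Nj,0))$ over $|j|_\infty\le2$. For $0\le t\le T$ we claim
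\begin{align}
[f_1f_2]_r&\lesssim J([f_1]_{r_1}*[f_2]_{r_2})\qquad\text{if }\tfrac1r=\tfrac1{r_1}+\tfrac1{r_2}\le1,\label{eq:A}\\
[e^{it\Delta}f]_2+h(t)^{-1}[e^{it\Delta}f]_6&\lesssim[f]_{6/5},\label{eq:B}\\
[\,|\nabla|\sin(t|\nabla|)f]_{3/2}&\lesssim(N+|\zeta|)[f]_{3/2}.\label{eq:C}
\end{align}
Estimate \eqref{eq:A} is H\"older's inequality, since the $P_j$ are uniformly bounded on $L^r$ and $P_j(P_{j_1}\phi_1\,P_{j_2}\phi_2)=0$ unless $|j-j_1-j_2|_\infty\le2$. In \eqref{eq:B}, unitarity and Bernstein's inequality bound the first term, and also the second if $N^2t\le1$. For $N^2t\ge1$ we use \eqref{eq:decay}. For \eqref{eq:C}, rescale frequencies by $N$, so that the symbol becomes $N|\xi|\sin(Nt|\xi|)$ with $Nt\le1$. It is a power series in $|\xi|^2$, and all derivatives of $|\xi|$ are bounded on $\{|\xi|\ge1\}$. So the symbol and each of its derivatives are $O(N\jap\xi)$. After a smooth cutoff around the cube $j+[-1,1]^3$, with $\omega$ fixed, its kernel in $y$ therefore has $L^1$-norm $O(N+|\zeta|)$.

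Note that $\Lambda=\int_0^Th$, and set $\sigma(t)=2-\Lambda^{-1}\int_0^th\in[1,2]$. Define $\norm u_X=\norm{F_u}_{\cA}$ and $\norm v_Y=\norm{G_v}_{\cA}$ with
\[
F_u=\sup_{0\le t\le T}e^{\sigma(t)|\zeta|/N}\big([u(t)]_2+h(t)^{-1}[u(t)]_6\big),\qquad
G_v=\sup_{0\le t\le T}e^{\sigma(t)|\zeta|/N}[v(t)]_{3/2}.
\]
Plancherel's theorem gives $\norm f_{H^k}\lesssim\norm{(N+|\zeta|)^k[f]_2}_{L^2(\Gamma)}$, which implies \eqref{eq:emb}. Each derivative of $e^{-|\eta|^2}$ is $O(e^{-|j|^2/2})$ on $j+[-1,1]^3$. Hence $[g_{0,Q}]_{6/5}(\zeta)\lesssim e^{-|j|^2/2}K^{3-d}e^{-|\omega|^2/K^2}$, and \eqref{eq:B} shows $\norm{e^{it\Delta}g_{0,Q}}_X\lesssim1$.

By \eqref{eq:A} with $\frac56=\frac23+\frac16$ and $\frac23=\frac12+\frac16$,
\[
[vu(\tau)]_{6/5}\lesssim h(\tau)e^{-\sigma(\tau)|\zeta|/N}J(G_v*F_u),\qquad
[u\bar w(\tau)]_{3/2}\lesssim h(\tau)e^{-\sigma(\tau)|\zeta|/N}J(F_u*\tilde F_w).
\]
Since $h(t/2)\le2h(t)$ and $\sigma'=-h/\Lambda$, we also have
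\[
\int_0^t\Big(1+\frac{h(t-\tau)}{h(t)}\Big)h(\tau)\,d\tau\le5\Lambda,\qquad
\int_0^t(N+|\zeta|)h(\tau)e^{(\sigma(t)-\sigma(\tau))|\zeta|/N}d\tau\le2N\Lambda .
\]
Together with \eqref{eq:B} and \eqref{eq:C}, this gives $F_{S(v,u)}\lesssim\Lambda J(G_v*F_u)$ and $G_{W(u,w)}\lesssim N\Lambda J(F_u*\tilde F_w)$. These imply \eqref{eq:bil}.
\end{proof}

We come to the step that replaces all comparisons between Picard terms.

\begin{lemma}[Existence and interpolation]\label{lem:crit}
Fix $\varepsilon,C>0$. Suppose that for each large $N$ we are given $T$, $u_0$, $v_0$ and admissible norms with $\norm{u_L}_X+\Omega\lesssim N^C$ and
\[
\rho:=\Lambda\big(\norm{v_L}_Y+\Omega\norm{u_L}_X^2\big)\lesssim N^{-\varepsilon}.
\]
Then for large $N$ and every $\lambda\in[0,1]$ there is a smooth solution $(u_\lambda,v_\lambda)$ of \eqref{eq:Z} on $[0,T]$ with data $(\lambda u_0,\lambda v_0,0)$, and
\[
\norm{S(v_L,u_L)(T)}_{H^s}\lesssim1+\sup_{\lambda\in[0,1]}\norm{u_\lambda(T)}_{H^s},\qquad
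\norm{W(u_L,u_L)(T)}_{H^l}\lesssim1+\sup_{\lambda\in[0,1]}\norm{v_\lambda(T)}_{H^l}.
\]
\end{lemma}

\begin{proof}
Let $U=\norm{u_L}_X$. For large $N$, induction with \eqref{eq:bil} shows that the iterates \eqref{eq:it} obey $\norm{u^n}_X\le2U$ and $\Lambda\norm{v^n}_Y\lesssim\rho$. With $\delta_n=\norm{u^{n+1}-u^n}_X$, the same estimates give
\[
\norm{v^{n+1}-v^n}_Y\lesssim\Omega U\delta_n,\qquad\delta_{n+1}\lesssim\rho\,\delta_n.
\]
Thus $\delta_n\le UN^{-n\varepsilon/2}$ for all $n$ once $N$ is large. By \eqref{eq:emb}, the iterates converge in $C([0,T];H^k)$ for every $k$. The limit $(u_\lambda,v_\lambda)$ solves \eqref{eq:duh} and is therefore a smooth solution of \eqref{eq:Z}. For $k=\max\{s,l,0\}$, summing the differences yields
\[
\norm{u_\lambda(T)-u^n(T)}_{H^k}+\norm{v_\lambda(T)-v^n(T)}_{H^k}\lesssim N^{k+1+3C-n\varepsilon/2}.
\]
Fix $n\ge2$, independent of $N$ and $\lambda$, for which this exponent is negative.

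By \eqref{eq:it}, $u^n(T)$ and $v^n(T)$ are polynomials in the real variable $\lambda$ of degree at most $D=3^n$. Their coefficients of $\lambda^2$ are $S(v_L,u_L)(T)$ and $W(u_L,u_L)(T)$. By Lagrange interpolation, the coefficient of $\lambda^2$ in any vector-valued polynomial $P$ of degree at most $D$ equals $\sum_{j=0}^Dc_jP(j/D)$, with numbers $c_j$ that depend only on $D$. The triangle inequality finishes the proof.
\end{proof}

It remains to find data with a large quadratic term. We abbreviate
\[
B=W(e^{it\Delta}g_{p,Q},\,e^{it\Delta}g_{p',Q})(T).
\]

\begin{lemma}[Lower bounds]\label{lem:low}
The following hold for large $N$.
\begin{itemize}
\item[\normalfont\textbf{(a)}] If $p=p'=0$ and $Q$, $T$ are as in Lemma \ref{lem:disp}, then $\norm B_{H^l}\gtrsim N^{l-1}|Q|^{-1/2}$.
\item[\normalfont\textbf{(b)}] If $p=\frac{1+N}2e_1$, $p'=\frac{1-N}2e_1$, $Q=\diag(N^{-1},1,\dots,1)$ and $T=N^{-\theta}$ with fixed $0<\theta<1$, then $\norm B_{H^l}\gtrsim TN^{l+3/2}$.
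\item[\normalfont\textbf{(c)}] If $p=Ne_1$, $p'=0$, $Q=\mathrm{Id}$ and $T=N^{-1}$, then $\norm B_{H^l}\gtrsim N^{l-1}$.
\item[\normalfont\textbf{(d)}] If $p=p'=Ne_1$, $Q=\mathrm{Id}$ and $T=N^{-1}$, then $\norm B_{H^l}\gtrsim N^{-2}$.
\item[\normalfont\textbf{(e)}] Let $Q=A\,\mathrm{Id}$ with $1\le A\le N/2$, let $v_0=g_{Ne_1,Q}+g_{-Ne_1,Q}$, and suppose $TN^2\to0$. Then
\[
\norm{S(v_L,u_L)(T)}_{H^s}\gtrsim TA^{-d/2}\begin{cases}N^s&\text{if }s>0\text{ and }u_0=g_{0,Q},\\ A^s&\text{if }s<0\text{ and }u_0=g_{Ne_1,Q}.\end{cases}
\]
\end{itemize}
\end{lemma}

\begin{proof}
The Fourier transform of $e^{it\Delta}g_{p,Q}\,\overline{e^{it\Delta}g_{p',Q}}$ is a Gaussian integral:
\begin{multline*}
(2\pi)^{-d}\int e^{-2it\xi\cdot\eta}\,\hat g_{p,Q}(\eta+\tfrac\xi2)\,\hat g_{p',Q}(\eta-\tfrac\xi2)\,d\eta\\
=(8\pi)^{-d/2}|Q|^{-1}e^{-|Q^{-1}(\xi-p+p')|^2/2}\,e^{-it\xi\cdot(p+p')}\,e^{-t^2|Q\xi|^2/2}.
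\end{multline*}
On the ellipsoid $E=\{|Q^{-1}(\xi-p+p')|\le1\}$, whose measure is $\simeq|Q|$, we thus have
\[
|\hat B(\xi)|\simeq|Q|^{-1}|\xi|\,|I(\xi)|,\qquad
I(\xi):=\int_0^T\sin((T-t)|\xi|)\,e^{-it\xi\cdot(p+p')}\,e^{-t^2|Q\xi|^2/2}\,dt.
\]
In (a)--(d) we bound $|I|$ from below on a fixed proportion of $E$. The claims then follow by integrating $\jap\xi^{2l}|\hat B|^2$ over that set.

\textbf{(a)} On $E\cap\{\xi_1\ge N/2\}$ we have $N/2\le|\xi|\le N$ and $|Q\xi|\le N^2$. The integrand is nonnegative, and it is $\gtrsim1$ for $t\le N^{-2}$. Hence $I\gtrsim N^{-2}$.

\textbf{(b)} On $E$ we have $\xi\cdot(p+p')=\xi_1=|\xi|+O(N^{-1})$, $|\xi|\simeq N$ and $|Q\xi|\lesssim1$. The integrand therefore equals
\[
\sin((T-t)|\xi|)e^{-it|\xi|}+O(T)=\tfrac1{2i}\big(e^{i(T-2t)|\xi|}-e^{-iT|\xi|}\big)+O(T).
\]
So $|I|=T/2+O(N^{-1}+T^2)\simeq T$.

\textbf{(c)} On $E$ we have $|\xi|=N+O(1)$ and $\xi\cdot(p+p')=N\xi_1\simeq N^2$. The function $\psi(t)=\sin((T-t)|\xi|)e^{-t^2|\xi|^2/2}$ satisfies $\psi(0)\simeq1$, $\psi(T)=0$, $|\psi'|\lesssim N$ and $|\psi''|\lesssim N^2$. Two integrations by parts give $I=\psi(0)/(iN\xi_1)+O(N^{-3})$, so $|I|\simeq N^{-2}$.

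\textbf{(d)} For $\frac14\le|\xi|\le\frac12$ the phase $2tN\xi_1$ has modulus at most $1$. Hence $\operatorname{Re}I\gtrsim\int_0^T(T-t)\,dt\simeq N^{-2}$.

\textbf{(e)} The Fourier transform of $S(v_L,u_L)(T)$ is
\[
-i(2\pi)^{-d}\int_0^T\!\!\int e^{-i(T-t)|\xi|^2-it|\eta|^2}\cos(t|\xi-\eta|)\,\hat v_0(\xi-\eta)\,\hat u_0(\eta)\,d\eta\,dt.
\]
For $|\xi|\le2N$, the product of the exponential and the cosine is $1+O(T(N^2+|\eta|^2))$. Since $0\le\hat v_0\le2A^{-d}$ and $\int(N^2+|\eta|^2)\hat u_0\,d\eta\lesssim N^2$, the whole expression equals
\[
-i(2\pi)^{-d}T\big((\hat v_0*\hat u_0)(\xi)+O(TN^2A^{-d})\big).
\]
If $s>0$, then $\hat v_0*\hat u_0\gtrsim A^{-d}$ and $\jap\xi^s\gtrsim N^s$ on $\{|\xi-Ne_1|\le A\}$. If $s<0$, then $\hat v_0*\hat u_0\gtrsim A^{-d}$ and $\jap\xi^s\gtrsim A^s$ on $\{|\xi|\le A\}$. Integration over these balls gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}
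By Lemma \ref{lem:crit} it suffices to choose $T$ and the data so that, as $N\to\infty$,
\begin{itemize}
\item $T\to0$ and $\norm{u_0}_{H^s}+\norm{v_0}_{H^l}\to0$,
\item $\rho\lesssim N^{-\varepsilon}$ for some $\varepsilon>0$,
\item the norm of the relevant quadratic term tends to infinity.
\end{itemize}
All parameters below are bounded by powers of $N$, so the other hypothesis of that lemma holds. The data are always estimated by \eqref{eq:data}. We let $\kappa>0$ be a constant that is sufficiently small in terms of $d,s,l$.

\medskip
\emph{The wave part.} Condition \eqref{W1} with $d\le3$ implies \eqref{W2}. If $s<0$, then each of \eqref{W1} and \eqref{W3} implies \eqref{W2}. So the four cases below cover everything.

In each case, take $p,p',Q,T$ from the item of Lemma \ref{lem:low} with the same letter, and let
\[
v_0=0,\qquad u_0=a\,g_{p,Q}+\iota\,a'g_{p',Q},\qquad\iota\in\{\pm1,\pm i\},
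\]
with amplitudes $a,a'>0$. As $W$ is sesquilinear, polarization gives $aa'B=\frac14\sum_\iota\iota\,W(u_L,u_L)(T)$. We can therefore choose $\iota$ with
\[
\norm{W(u_L,u_L)(T)}_{H^l}\ge aa'\norm B_{H^l}.
\]
With the norms specified below, $\rho\lesssim\Lambda\Omega(a+a')^2$.

\smallskip
\textbf{(a)} \emph{\eqref{W1} with $d\ge4$ and $s\ge0$.} Let $\nu=\min\{s+\frac32,\frac d2\}$ and choose $K\in[1,N]$ with $|Q|=N^{2\nu}$. Take $a=a'=N^{\nu-s-\kappa}\le N^{3/2-\kappa}$ and use Lemma \ref{lem:disp}. Then
\[
\norm{u_0}_{H^s}\lesssim N^{-\kappa},\qquad\rho\lesssim N^{-2\kappa}(\log N)^2,\qquad aa'\norm B_{H^l}\gtrsim N^{\nu-2s+l-1-2\kappa}.
\]
The last exponent is $\min\{l-s+\frac12,\,l-2s+\frac{d-2}2\}-2\kappa>0$.

\smallskip
\textbf{(b)} \emph{\eqref{W2} with $s\ge-1$.} Take $\theta=\max\{\kappa,-s-\kappa\}\in(0,1)$ and $a=a'=N^{-s-1/2-2\kappa}$. Use Lemma \ref{lem:wiener} with $M=N$ and $\xi_0=0$. Then
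\[
\norm{u_0}_{H^s}\lesssim N^{-2\kappa},\qquad\rho\lesssim T^2Na^2\le N^{-2\kappa},\qquad aa'\norm B_{H^l}\gtrsim N^{l-2s+1/2-\theta-4\kappa}.
\]
The last exponent is at least $\min\{l-2s+\frac12,\,l-s+\frac12\}-5\kappa>0$.

\smallskip
\textbf{(c)} \emph{\eqref{W3} with $s\ge0$.} Take $a=N^{-s-\kappa}$ and $a'=N^{-\kappa}$. Use Lemma \ref{lem:wiener} with $M=N$ and $\xi_0=0$. Then
\[
\norm{u_0}_{H^s}\lesssim N^{-\kappa},\qquad\rho\lesssim N^{-1},\qquad aa'\norm B_{H^l}\gtrsim N^{l-s-1-2\kappa}\to\infty.
\]

\smallskip
\textbf{(d)} \emph{\eqref{W4}.} Take $a=a'=N^{1+\kappa}$. Use Lemma \ref{lem:wiener} with $M=1$ and $\xi_0=Ne_1$. Then
\[
\norm{u_0}_{H^s}\lesssim N^{s+1+\kappa}\to0,\qquad\rho\lesssim T^3a^2=N^{2\kappa-1},\qquad aa'\norm B_{H^l}\gtrsim N^{2\kappa}.
\]

\medskip
\emph{The Schr\"odinger part.}

\smallskip
\textbf{(e)} Assume \eqref{S}. Taking either $\alpha=0$ or $\alpha$ close to $1$, we find $\alpha\in[0,1)$ with
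\[
l+2<\tfrac{\alpha d}2+\beta,\qquad\text{where }\beta:=(1-\alpha)|s|>0.
\]
Let $A=N^\alpha$. Multiply the functions $u_0$ and $v_0$ of Lemma \ref{lem:low}(e) by
\[
a=N^{-\kappa}A^{d/2}\begin{cases}A^{-s}&\text{if }s>0,\\N^{-s}&\text{if }s<0,\end{cases}\qquad\text{and}\qquad b=N^{-\kappa-l}A^{d/2},
\]
respectively. Then $\norm{u_0}_{H^s}+\norm{v_0}_{H^l}\lesssim N^{-\kappa}$. Define $T$ by $Tb=N^{2\kappa-\beta}$. This gives
\[
TN^2=N^{l+2-\alpha d/2-\beta+3\kappa}\to0,\qquad Ta\le N^{l-s+2\kappa}.
\]
Lemma \ref{lem:wiener} with $M=N$ and $\xi_0=0$ yields
\[
\rho\lesssim Tb+T^3N^2a^2\le Tb+(Ta)^2\le N^{2\kappa-\beta}+N^{2(l-s)+4\kappa},
\]
and both exponents are negative. Finally, Lemma \ref{lem:low}(e) shows for either sign of $s$ that
\[
\norm{S(v_L,u_L)(T)}_{H^s}\gtrsim Tb\,N^{-\kappa}(N/A)^{|s|}=N^\kappa\to\infty .
\]
This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BHHT} I.~Bejenaru, S.~Herr, J.~Holmer and D.~Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity 22 (2009), 1063--1089.
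\bibitem{BT} I.~Bejenaru and T.~Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006), 228--259.
\bibitem{CHN} T.~Candy, S.~Herr and K.~Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, J. Eur. Math. Soc. 25 (2023), 3177--3228.
\bibitem{FT} C.~Foias and R.~Temam, \emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. 87 (1989), 359--369.
\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi and G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.
\bibitem{Gru} F.~Grube, \emph{Norm inflation for the Zakharov system}, arXiv:2203.09823 (2022).
\bibitem{Hol} J.~Holmer, \emph{Local ill-posedness of the 1D Zakharov system}, Electron. J. Differential Equations 2007, No.~24, 1--22.
\bibitem{IO} T.~Iwabuchi and T.~Ogawa, \emph{Ill-posedness for the nonlinear Schr\"odinger equation with quadratic non-linearity in low dimensions}, Trans. Amer. Math. Soc. 367 (2015), 2613--2630.
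\bibitem{Kis} N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 18 (2019), 1375--1402.
\bibitem{Nir} L.~Nirenberg, \emph{An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. 6 (1972), 561--576.
\bibitem{Oh} T.~Oh, \emph{A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces}, Funkcial. Ekvac. 60 (2017), 259--277.
\bibitem{San} A.~Sanwal, \emph{Local well-posedness for the Zakharov system in dimension $d\le3$}, Discrete Contin. Dyn. Syst. 42 (2022), 1067--1103.
\bibitem{WH} B.~Wang and H.~Hudzik, \emph{The global Cauchy problem for the NLS and NLKG with small rough data}, J. Differential Equations 232 (2007), 36--73.
\bibitem{WZG} B.~Wang, L.~Zhao and B.~Guo, \emph{Isometric decomposition operators, function spaces $E^\lambda_{p,q}$ and applications to nonlinear evolution equations}, J. Funct. Anal. 233 (2006), 1--39.
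\bibitem{Z} V.~E.~Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP 35 (1972), 908--914.
\end{thebibliography}
\end{document}
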